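\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\nti}{n\to\infty}
\newcommand{\nc}[1]{\langle #1\rangle}
\newcommand{\Cup}{}
\newcommand{\Csup}{\overline{C}}
\newcommand{\Cinf}{\underline{C}}

\title{Counting Lambda Terms in De Bruijn Notation by Upper and Lower Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lambda term; asymptotic enumeration; generating function; first moment
bound; Fatou's lemma}

\begin{document}

\begin{abstract}
Bodini, Gittenberger and Go{\l}\k{e}biewski showed that, for a general weighted
notion of size, the number of $m$-open lambda terms of size $n$ in De Bruijn
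notation is asymptotically $Cn^{-3/2}\rho^{-n}$ with $C>0$. Their proof and a
later one by Bendkowski, Bodini and Dovgal analyse the singularities of the
solution of an infinite system of equations.

We give a short, self-contained proof for all admissible weights and all $m$ which
needs no such analysis. Marking a free variable shows that most terms are $m$-open
when $m$ is large, and Fatou's lemma carries this information down to every $m$.
The constant $C$ comes out as an infinite product.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the number of closed lambda terms of a given size. In the
notation of De Bruijn~\cite{dB72} a variable is a number which tells how far away
its binder is. Terms up to renaming of bound variables thereby become plain trees,
and only these trees will be needed.

\begin{definition}
A \emph{(lambda) term} is a plane tree generated by the grammar
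\[
M ::= S^j0 \ \ (j\ge0) \quad|\quad \lambda M \quad|\quad M\,M .
\]
The leaves $S^j0$ are \emph{variables}, made of $j$ \emph{successors} and a
\emph{zero}. The unary nodes are \emph{abstractions} and the binary nodes are
\emph{applications}. For $m\ge0$, a term is \emph{$m$-open} if each of its leaves
$S^j0$ satisfies $j<\ell+m$, where $\ell$ is the number of abstractions on the path
from the root to that leaf. The $0$-open terms are called \emph{closed}.
\end{definition}

Thus a term is $m$-open exactly if it becomes closed when $m$ abstractions are put
in front of it. The \emph{size} of a term is the total weight of its symbols, where
a zero weighs $a$, a successor $b$, an abstraction $c$ and an application $d$.
The best known choices of $(a,b,c,d)$ are $(1,1,1,1)$, the natural counting
of~\cite{BGLZ16}, and $(2,1,2,2)$, Tromp's binary lambda calculus~\cite{Tr06}.
Our hypotheses are those of~\cite{BGG18}.

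\begin{assumption}\label{ass}
The weights are nonnegative integers with $a+d\ge1$, $b\ge1$, $c\ge1$ and
$\gcd(b,c,a+d)=1$.
\end{assumption}

A term has one more zero than it has applications, so the three inequalities
guarantee that there are finitely many terms of each size.

\subsubsection*{Historical remarks.}
Grygiel and Lescanne~\cite{GL14} found the exponential growth rate $\rho^{-n}$ of
the number of $m$-open binary terms and conjectured that this number is
$o(n^{-3/2}\rho^{-n})$. Gittenberger and Go{\l}\k{e}biewski~\cite{GG16} introduced
the general weights and refuted the conjecture by upper and lower bounds of order
$n^{-3/2}\rho^{-n}$. The asymptotic equivalence is the main theorem of Bodini,
Gittenberger and Go{\l}\k{e}biewski~\cite[Theorem~1]{BGG18}. Their proof runs
through eight lemmas and uses two families of finitely nested radicals. The first
family locates the dominant singularity, and the singular expansion is obtained as
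a limit of the expansions of the second. The only other proof we know is due to
Bendkowski, Bodini and Dovgal~\cite{BBD19} and is written out for natural counting.
It rests on a general theory of infinite algebraic systems that converge to a system
of Drmota--Lalley--Woods type, which also yields limit laws for many parameters.

Both proofs end with a transfer theorem~\cite{FO90}. They must therefore control an
infinitely nested radical in a complex domain reaching beyond its disc of
convergence. The proof below removes this task. The generating functions of
$m$-open terms are evaluated at a single real point. They are not approximated by
solutions of truncated systems, and not even their radius of convergence has to be
found beforehand.

Several ingredients have been used before. The majorant~\eqref{eq:major} is a
special case of one in~\cite[Section~4]{GG16}, and the geometric convergence of the
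infinite system to its limit is also the basis of~\cite{BBD19}. Working downwards
from a high level of the system is an idea of~\cite{GG16,BGG18}, and the analogues
of our factors $p_j$ for a truncated system occur in~\cite[Section~5]{BGG18}. The
two convolution estimates that we use are standard in the theory of subexponential
sequences, see~\cite{CNW73,FKZ13}. What we add is the observation that these
estimates can be applied directly to the upper and lower limits of the coefficients
in the untruncated system, and that this already forces the two limits to agree.

\subsubsection*{Notations.}
The coefficient of $z^n$ in a power series $F$ is denoted by $[z^n]F$, and
$F\preceq G$ means that $[z^n]F\le[z^n]G$ for all $n$. We let $\rho$ be the smallest
positive root of $(1-z^b)(1-z^c)^2-4z^{a+d}$ and put
\[
\nc{F}_n=n^{3/2}\rho^n\,[z^n]F \qquad (n\ge1).
\]
Multiplying $F$ by $z^j$ multiplies both $\limsup_n\nc{F}_n$ and
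$\liminf_n\nc{F}_n$ by $\rho^j$. We use this rule without further mention.

\subsubsection*{Plan of the paper and results.}
Section~\ref{sec:main} begins with the routine count of all terms. We then state
the theorem of~\cite{BGG18}, supplemented by a product formula for the constant,
and derive it from two lemmas. No result of the papers cited above is used in the
proofs.

\section{The asymptotic number of $m$-open terms}\label{sec:main}

Let $L_\infty(z)$ be the generating function of all terms, counted by size, and let
$D(z)=z^a/(1-z^b)$ be that of the variables. The grammar gives
\begin{equation}\label{eq:all}
L_\infty=D+z^cL_\infty+z^dL_\infty^2 .
\end{equation}
The consequences of this quadratic equation are well known
(\emph{cf.}~\cite[Proposition~1]{BGG18}). For completeness we include the textbook
argument, see~\cite[Chapters~IV and~VI]{FS09}.

\begin{proposition}\label{prop}
We have $\rho<1$, the sequence $\nc{L_\infty}_n$ has a finite limit $C_\infty>0$,
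and
\begin{equation}\label{eq:crit}
2\rho^dL_\infty(\rho)=1-\rho^c .
\end{equation}
\end{proposition}

\begin{proof}
The series $H(z)=4z^{a+d}(1-z^b)^{-1}(1-z^c)^{-2}$ has coefficients $H_k\ge0$ and
increases from $0$ to $\infty$ on $[0,1)$. Hence $\rho<1$, $H(\rho)=1$ and
$H'(\rho)>0$. If $|z|\le\rho$ and $H(z)=1$, then
$\sum_kH_k(\rho^k-\operatorname{Re}z^k)=0$, so $z^k=\rho^k$ whenever $H_k>0$. This
applies to $k=a+d$, $a+d+b$ and $a+d+c$, and the gcd condition gives $z=\rho$.
Therefore $(1-H(z))/(1-z/\rho)$ is analytic and zero-free in a disc around $0$ of
radius larger than $\rho$, and it has an analytic square root there which is
positive on $[0,\rho]$. Since $z^dL_\infty$ has no constant term,
solving~\eqref{eq:all} yields
\begin{equation}\label{eq:sqrt}
1-z^c-2z^dL_\infty(z)=(1-z^c)\sqrt{1-H(z)}=h(z)\sqrt{1-z/\rho},
\end{equation}
where $h(z)=\sum_kh_kz^k$ is analytic in that disc and
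$h(\rho)=(1-\rho^c)\sqrt{\rho H'(\rho)}>0$.

By Stirling's formula, $s_n=[z^n]\sqrt{1-z}\sim-n^{-3/2}/(2\sqrt\pi)$. Hence
\[
\bigl\langle h(z)\sqrt{1-z/\rho}\,\bigr\rangle_n
=\sum_{k=0}^nh_k\rho^k\cdot n^{3/2}s_{n-k}
\longrightarrow-\frac{h(\rho)}{2\sqrt\pi}
\]
by dominated convergence: $h_k\rho^k$ decays geometrically, and
$n^{3/2}s_{n-k}=O((k+1)^{3/2})$ uniformly in $n$ because $n\le(k+1)(n-k+1)$. Thus
$C_\infty=h(\rho)/(4\sqrt\pi\rho^d)$. In particular the series $L_\infty(\rho)$
converges, and letting $z\uparrow\rho$ in~\eqref{eq:sqrt} gives~\eqref{eq:crit}.
\end{proof}

Now let $L_m(z)=\sum_{n\ge0}L_{m,n}z^n$ be the generating function of the $m$-open
terms. An abstraction $\lambda M$ is $m$-open if and only if $M$ is $(m+1)$-open,
and an application is $m$-open if and only if both its subterms are. So
\begin{equation}\label{eq:open}
L_m=z^a\sum_{j=0}^{m-1}z^{bj}+z^cL_{m+1}+z^dL_m^2\qquad(m\ge0).
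\end{equation}
From $0\preceq L_m\preceq L_\infty$ and~\eqref{eq:crit} we see that $L_m(\rho)$
converges and that $1-2\rho^dL_m(\rho)\ge\rho^c$. We may therefore define
\[
p_m=\frac{\rho^c}{1-2\rho^dL_m(\rho)}\in(0,1].
\]

\begin{theorem}\label{thm}
Under Assumption~\ref{ass}, for every $m\ge0$ the number of $m$-open lambda terms of
size $n$ satisfies
\[
L_{m,n}\sim C_m\,n^{-3/2}\rho^{-n}\quad\text{as }\nti,
\qquad\text{where}\quad C_m=C_\infty\prod_{j\ge m}p_j>0 .
\]
\end{theorem}

For the proof, put
\[
\Cinf_m=\liminf_{\nti}\,\nc{L_m}_n,\qquad \Csup_m=\limsup_{\nti}\,\nc{L_m}_n,
\]
so that $0\le\Cinf_m\le\Csup_m\le C_\infty$. The first lemma says that both numbers
are close to $C_\infty$ when $m$ is large. The second says that their ratio cannot
move away from $1$ when we pass from $m+1$ to $m$.

\begin{lemma}\label{lem:top}
There is a constant $B$ such that $\Cinf_m\ge C_\infty-B\rho^{bm}$ for all $m\ge0$.
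\end{lemma}

\begin{proof}
A term which is not $m$-open has a leaf with at least $\ell+m$ successors, where
$\ell$ is the number of abstractions above that leaf. We count terms with one such
leaf marked by following the path from the root to the mark. An application on the
path contributes $2z^dL_\infty$, for the choice of a side and of an arbitrary term on
the other side. An abstraction on the path, taken together with one successor of
the marked leaf, contributes $z^{b+c}$. What remains of the leaf is an arbitrary
variable with at least $m$ successors, and contributes $z^{bm}D$. Consequently
\begin{equation}\label{eq:major}
L_\infty-L_m\preceq z^{bm}D\sum_{k\ge0}Q^k,
\qquad\text{where}\quad Q=z^{b+c}+2z^dL_\infty .
\end{equation}
By Proposition~\ref{prop}, the number $A=\sup_n\nc{Q}_n$ is finite and
\[
q:=Q(\rho)=1-\rho^c+\rho^{b+c}<1 .
\]

Let $k,n\ge1$, and expand $\rho^n[z^n]Q^k$ as the sum of the products
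$\prod_{i=1}^k\rho^{n_i}[z^{n_i}]Q$ over all $n_1+\dots+n_k=n$. In each product some
$n_i$ is at least $n/k$, and the corresponding factor is at most $A(k/n)^{3/2}$.
There are $k$ choices for $i$, and summing the remaining factors over all values of
their indices gives $q^{k-1}$. Hence
\[
\nc{Q^k}_n\le A\,k^{5/2}q^{k-1}.
\]
As $z^dD\preceq Q$, the bound~\eqref{eq:major} implies
$z^d(L_\infty-L_m)\preceq z^{bm}\sum_{k\ge1}Q^k$. Taking upper limits, we get
\[
\rho^d\,(C_\infty-\Cinf_m)\le\rho^{bm}A\sum_{k\ge1}k^{5/2}q^{k-1}.
\]
The series converges, and neither $A$ nor $q$ depends on $m$.
\end{proof}

\begin{lemma}\label{lem:down}
For all $m\ge0$ we have $\Cinf_m\ge p_m\Cinf_{m+1}$ and
$\Csup_m\le p_m\Csup_{m+1}$.
\end{lemma}

\begin{proof}
By the symmetry of the Cauchy product,
\[
\nc{L_m^2}_n=2\sum_{0\le k<n/2}L_{m,k}\,\rho^k
\left[\Bigl(\frac{n}{n-k}\Bigr)^{3/2}\nc{L_m}_{n-k}\right]+O(n^{-3/2}),
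\]
where the error term accounts for $k=n/2$ when $n$ is even. The weights
$L_{m,k}\rho^k$, $k\ge0$, are nonnegative and have the finite sum $L_m(\rho)$. The
expression in square brackets, taken to be $0$ for $k\ge n/2$, lies between $0$ and
$2^{3/2}\sup_j\nc{L_\infty}_j$. For fixed $k$ its lower and upper limits, as $\nti$,
are $\Cinf_m$ and $\Csup_m$. Fatou's lemma therefore applies in both directions
and gives
\[
2L_m(\rho)\,\Cinf_m\le\liminf_{\nti}\,\nc{L_m^2}_n
\le\limsup_{\nti}\,\nc{L_m^2}_n\le2L_m(\rho)\,\Csup_m .
\]
The first summand in~\eqref{eq:open} is a polynomial, so taking lower and upper
limits in that equation yields
\[
\Cinf_m\ge\rho^c\,\Cinf_{m+1}+2\rho^dL_m(\rho)\,\Cinf_m,
\qquad
\Csup_m\le\rho^c\,\Csup_{m+1}+2\rho^dL_m(\rho)\,\Csup_m .
\]
All quantities are finite and $2\rho^dL_m(\rho)<1$, so we can solve for $\Cinf_m$
and $\Csup_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
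Let $N>m$. Apply Lemma~\ref{lem:down} at the levels $m,\dots,N-1$, and then use
Lemma~\ref{lem:top} and $\Csup_N\le C_\infty$ at level $N$. This gives
\[
\bigl(C_\infty-B\rho^{bN}\bigr)\prod_{j=m}^{N-1}p_j
\;\le\;\Cinf_m\;\le\;\Csup_m\;\le\;C_\infty\prod_{j=m}^{N-1}p_j .
\]
For $N$ large enough the left-hand side is positive, so $\Cinf_m>0$. Since
$0<p_j\le1$, the products converge as $N\to\infty$, and both outer expressions tend
to $C_m$. Hence $\Cinf_m=\Csup_m=C_m>0$.
\end{proof}

\begin{remark}
The product $\prod_{j\ge m}p_j$ is the limiting proportion of $m$-open terms among
all terms. It also allows a numerical check, which plays no role in the proof.
Setting $z=\rho$ in~\eqref{eq:open} shows that the numbers $x_j=1/p_j$ satisfy
\[
x_j^2=2x_{j+1}-1+(\rho^{-c}-1)^2\rho^{bj},
\]
and $x_j\to1$ because the product is positive. Running this recurrence backwards
gives $\prod_{j\ge0}x_j\approx7.788$ and $C_0\approx0.07791$ for natural counting,
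and $\prod_{j\ge0}x_j\approx81.59$ and $C_0\approx0.01252$ for binary terms. To the
digits shown, both values of $C_0$ are consistent with the bounds reported
in~\cite{BGG18}.
\end{remark}

\end{document}
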